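# Universal dynamics in the system of identical globally coupled phase oscillators with biharmonic coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that large ensembles of identical globally coupled phase oscillators with biharmonic coupling approximate any prescribed return map, of any dimension, inside a cluster subspace and up to one fast rotation. The dynamics is selected by the sizes of the clusters. In these subspaces we obtain hyperchaos of every order, a discrete Lorenz attractor, and a saddle-focus fixed point with a homoclinic orbit. If more harmonics are allowed, five oscillators already approximate every orientation-preserving embedding of a three-dimensional ball.

## Introduction

Weakly interacting limit cycles are commonly described by equations for their phases. When the oscillators are identical and coupled all-to-all, the model is specified by their number and by one periodic function. If this function has a single harmonic, the system has many first integrals [WS94]. A second harmonic destroys them, and heteroclinic cycles [HMM93], partial synchrony [CPR16] and chaos [AOWT07] appear. How complicated can the dynamics with two harmonics be?

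Grines, Kazakov and Sataev [GKS17] gave numerical evidence that the Poincaré map for five biharmonically coupled oscillators has a *discrete Shilnikov attractor*. Such an attractor contains a saddle-focus fixed point of type (1, 2), that is, with a one-dimensional stable and a two-dimensional unstable manifold, together with homoclinic orbits. They asked why the observed structure resembles that of a flow, and whether attractors based on a saddle with real multipliers exist. Later they attributed the resemblance to a nearby fixed point with multipliers (1, 1, 1), whose normal form is a scalar third-order equation [GKS22]. Chaos was also found for four biharmonically coupled oscillators [AGO23]. These studies are numerical. The closest published theorem known to us [KKST24] gives Lorenz-like attractors for four oscillators, under conditions that require a fourth harmonic.

In this paper we prove that two harmonics put no restriction on the return maps that large ensembles can approximate (Theorem 1). The same construction yields flow-like Poincaré maps with a Shilnikov homoclinic structure, and with a discrete Lorenz attractor. It needs many oscillators, and attraction is proved only within a cluster subspace. For general coupling functions we remove both limitations and obtain universality in the largest possible dimension, starting from five oscillators (Theorem 2).

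Several ingredients are borrowed. We average on top of the Watanabe–Strogatz reduction, as in [VRP16], near the partially synchronous regime of [CPR16]. Prescribing dynamics on an invariant manifold is the realization method of Poláčik [Pol95]. Approximating arbitrary maps by compositions of simple ones follows Andersén and Lempert [AL92] and Turaev [Tur15]. The new step is to use the cluster sizes to prescribe the averaged velocity field.

Section 1 describes a general mechanism that produces arbitrary return maps. Section 2 introduces the oscillators and states the results. Section 3 reduces the biharmonic system to a model, and Section 4 studies the model and completes the proofs.

## 1. Scenario for the emergence of an arbitrary return map

Consider a system with one scalar nonlinearity,
$$\dot x=Ax+\phi(cx)\,b,\qquad x\in\mathbb R^n,\quad n\ge4,\quad cb=1, \tag{1}$$
where $b$ is a column and $c$ is a row. Call $(A,b,c)$ *admissible* if the following conditions hold.

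- The spectrum of $A$ consists of $\pm i\omega_1,\dots,\pm i\omega_m$, where $m=\lfloor n/2\rfloor$ and the $\omega_j>0$ are rationally independent, and of $0$ if $n$ is odd.
- All $n$ residues of $c(s-A)^{-1}b$ are nonzero.
- The residues $R_j$ at $i\omega_j$ are not all purely imaginary.

For even $n$ the last condition is automatic, because the residues add up to $cb=1$.

**Proposition 1.** *Let $(A,b,c)$ be admissible. Let $F:B\to\mathbb R^{n-1}$ be a smooth orientation-preserving embedding of a closed $(n-1)$-ball, and fix a $C^k$-neighbourhood of $F$. Take any sufficiently close triple with $cb=1$ and with $e^{tA}$ periodic in $t$. Then for some smooth $\phi$ the first-return map of (1) to a small transversal disc lies, in affine coordinates, in this neighbourhood.*

The idea is that a narrow bump of $\phi$ acts on a thin tube of orbits only where $cx(t)$ has a turning point. A long orbit has many turning points, and these can be used independently.

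*Proof.* **Directions at the turning points.** The closure of $\{e^{tA}\}$ is an $m$-torus $\mathbb T$. For $x_0\in\mathbb R^n$ and suitable angles $\vartheta_j$ on $\mathbb T$,
$$h(\gamma):=cA\gamma x_0=\sum_j a_j\sin\vartheta_j,\qquad \gamma\in\mathbb T.$$
Choose $x_0$ so that the $a_j$ are positive and distinct and $\sum a_j^2\operatorname{Re}(1/R_j)\ne0$. Let $S$ be a small piece of $\{h=0\}$ around $\vartheta=0$. On $S$ we have $\kappa_\gamma:=cA^2\gamma x_0>0$. Put $V=\mathbb R^n/\mathbb RAx_0$. For $\gamma\in S$ define $\ell_\gamma=c\gamma\in V^*$ and $b_\gamma=\gamma^{-1}b\in V$, so that $\ell_\gamma b_\gamma=1$.

A function $u_0+\sum(u_j\cos\vartheta_j+v_j\sin\vartheta_j)$ that vanishes on $S$ is a multiple of $h$. Indeed, $S$ is a hyperplane in the coordinates $\sin\vartheta_j$, and the odd and even parts vanish separately. The odd part gives $v\parallel a$. Restrict the even part to the line on which only $\sin\vartheta_i$ and $\sin\vartheta_j$ vary. Its second and fourth derivatives give $u_i+u_j(a_i/a_j)^2=u_i+u_j(a_i/a_j)^4=0$. Hence all the $u$'s vanish.

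Apply this to $\gamma\mapsto c\gamma\zeta$. Since the residues are nonzero, this function determines $\zeta$. So it vanishes on $S$ only for $\zeta\in\mathbb RAx_0$, and the $\ell_\gamma$ span $V^*$.

Likewise, a row that annihilates all $\gamma^{-1}b$, $\gamma\in S$, is a multiple of the row $\lambda$ defined by $\lambda\gamma^{-1}b\equiv h(\gamma)$. In a complex eigenbasis, with eigenvalues $s_j$, this identity reads $\lambda_jb_j=\overline{c_js_jx_{0j}}$. Therefore
$$\lambda Ax_0=\tfrac12\sum a_j^2\operatorname{Re}(1/R_j)\neq0 ,$$
so $\lambda\notin V^*$, and the $b_\gamma$ span $V$.

**Compositions of kicks.** For $\gamma\in S$ and $\varphi\in C_c^\infty(\mathbb R)$, call a *kick* the transition map, from $\tau=-\infty$ to $\tau=+\infty$, of
$$\frac{d\zeta}{d\tau}=\varphi\bigl(\ell_\gamma\zeta+\kappa_\gamma\tau^2/2\bigr)\,b_\gamma. \tag{2}$$
Let $\mathcal G$ consist of the diffeomorphisms of $V$ that are $C^\infty_{\rm loc}$ limits of compositions of kicks.

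The kick with $\varphi/j$ in place of $\varphi$ equals $\zeta+j^{-1}\Phi(\ell_\gamma\zeta)b_\gamma+O(j^{-2})$, where $\Phi(s)=\int\varphi(s+\kappa_\gamma\tau^2/2)\,d\tau$. Its $j$th power tends to the time-one map of $\Phi(\ell_\gamma\zeta)b_\gamma$. Taking $\varphi$ to be cut-off decaying exponentials, we obtain in the limit every $\Phi=e^{-ps}$, $p>0$. The span of these functions is dense on compact intervals. Thus $\mathcal G$ contains the flow of $\Phi(\ell_\gamma\zeta)b_\gamma$, in both directions of time, for every smooth $\Phi$ with bounded derivative.

Let $\mathfrak g$ be the Lie algebra generated by the projections $E_\gamma=b_\gamma\ell_\gamma$. Fix one of them, $E=b_0\ell_0$. Then
$$[E,E_\gamma]=EE_\gamma-E_\gamma E,\qquad [E,[E,E_\gamma]]=EE_\gamma+E_\gamma E-2EE_\gamma E .$$
The last term is a multiple of $E$, and $\ell_0b_\gamma$ and $\ell_\gamma b_0$ are close to 1. So $b_0\ell_\gamma$ and $b_\gamma\ell_0$ belong to $\mathfrak g$. By the spanning properties, $\mathfrak g$ contains all $b_0\ell$ and $v\ell_0$. It then contains $[v\ell_0,b_0\ell]=v\ell-(\ell v)E$, and so $\mathfrak g=\mathfrak{gl}(V)$. Consequently $GL^+(V)\subset\mathcal G$.

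By conjugation, $\mathcal G$ contains the flows of all fields $\Phi(\ell\zeta)v$ with $\ell v\ne0$. By the Lie–Trotter formula it contains the flows of their finite sums. On any ball these sums include all polynomial vector fields, since the fields $(\ell\zeta)^jv$ span them. The embedding $F$ is isotopic to the inclusion, so it is the time-one map of a time-dependent field. Approximate this field by polynomial fields that are piecewise constant in time. We conclude that $F$ is approximated by a composition of finitely many kicks $(\gamma_i,\varphi_i)$.

**Producing the kicks.** The flow on $\mathbb T$ is minimal and transverse to $S$. Hence there are times $0<t_1<t_2<\cdots$ with $e^{t_iA}\in S$ arbitrarily close to $\gamma_i$. They are nondegenerate minima of $y(t)=ce^{tA}x_0$. They persist for a close periodic triple, whose least period $T$ exceeds all the $t_i$. We keep the same notation for this triple.

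After a small change of $x_0$, all critical points of $y$ on a period are nondegenerate and have distinct values. Indeed, degeneracy requires $x_0$ to lie in a one-parameter family of subspaces of codimension two, and different critical values have different differentials $ce^{tA}$ with respect to $x_0$. Set
$$\phi(y)=\sqrt\delta\sum_i\varphi_i\Bigl(\frac{y-y(t_i)}\delta\Bigr),\qquad x=e^{tA}(x_0+\delta\zeta).$$
Then
$$\dot\zeta=\delta^{-1/2}\sum_i\varphi_i\Bigl(\frac{y(t)-y(t_i)}{\delta}+ce^{tA}\zeta\Bigr)e^{-tA}b .$$
For bounded $\zeta$, the $i$th term is nonzero only near the solutions of $y(t)=y(t_i)$. Near $t_i$, the substitution $t=t_i+\sqrt\delta\,\tau$ gives (2) up to $O(\sqrt\delta)$. The other solutions are simple. Each of them contributes $O(\delta^{-1/2})$ for a time $O(\delta)$. These estimates hold with all $\zeta$-derivatives.

As $\delta\to0$, passing from the time-$T$ map to the return map becomes the projection along $Ax_0$. So the return map tends to the chosen composition of kicks. ∎

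## 2. The system of oscillators and the main results

We consider
$$\dot\theta_j=\omega+\frac1N\sum_{k=1}^Ng(\theta_j-\theta_k),\qquad j=1,\dots,N, \tag{3}$$
always modulo the common rotation of the phases. The biharmonic coupling of [AOWT07, GKS17] is
$$g(\theta)=-\sin(\theta+\alpha)+r\sin(2\theta+\beta). \tag{4}$$
Divide the oscillators into groups and require the phases in each group to be equal. This defines an invariant *cluster subspace*. In it the factor $1/N$ is replaced by the *weights* $w_k$, which are the fractions of oscillators in the clusters.

Call a family $X_\mu$, $|\mu|\le1$, of vector fields on $\mathbb R^n$ *realized* if the following holds for every ball $B$, every $k$ and every $\epsilon>0$. For all sufficiently large $N$ there are a cluster subspace and a continuous curve of parameters $(\alpha,\beta,r)(\mu)$ for which a Poincaré map $T_\mu$ of (3), (4) in this subspace has a locally invariant, exponentially attracting $C^k$ disc. In coordinates $z\in B$ on the disc,
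$$T_\mu(z)=z+\tau\bigl(X_\mu(z)+e_\mu(z)\bigr),\qquad 0<\tau<\epsilon,\quad\|e_\mu\|_{C^k}<\epsilon, \tag{5}$$
and $T_\mu$ depends continuously on $\mu$.

A single field is treated as a constant family. The class of realized families is closed under affine changes of variables, positive rescaling of time, and $C^\infty_{\rm loc}$ limits.

**Theorem 1.** *For the biharmonic coupling (4) the following statements hold, with parameters arbitrarily close to $(\pi/2,-\pi/2,0)$.*

*(a) Let $F$ be a smooth orientation-preserving embedding of a closed $d$-ball into $\mathbb R^d$, with $d\geq3$ odd. Every $C^k$-neighbourhood of $F$ contains a first-return map of a realized vector field on $\mathbb R^{d+1}$.*

*(b) Every family $P(d/dt)v=\Phi(v)+\mu\Phi_1(v)$ is realized, where $P$ is a real monic polynomial of degree $n\ge2$ and $\Phi,\Phi_1$ are smooth.*

*(c) The Shimizu–Morioka system $\dot X=Y$, $\dot Y=X-\lambda Y-XZ$, $\dot Z=-\lambda_1Z+X^2$ is realized for all $\lambda,\lambda_1$.*

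Maps of other dimensions are covered by (a) after taking a product with a contraction.

**Corollary.** *Each of the following occurs, for all sufficiently large $N$, for a Poincaré map of (3), (4) restricted to an attracting disc in a cluster subspace.*

*(i) For any prescribed $u$, a trapping region in which every orbit has at least $u$ positive Lyapunov exponents.*

*(ii) A pseudohyperbolic discrete Lorenz attractor containing a saddle fixed point with real multipliers.*

*(iii) An absorbing three-dimensional ball containing a saddle-focus fixed point of type (1, 2) and an orbit homoclinic to it.*

*In (i) and (ii) the parameters can be varied in an open set.*

**Theorem 2.** *Let $N\ge5$. First-return maps of (3) with trigonometric polynomials $g$ are $C^k$-dense, in affine coordinates on small transversal discs, among the smooth orientation-preserving embeddings of the closed $(N-2)$-ball into $\mathbb R^{N-2}$.*

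Here $N-2$ is the full dimension of a cross-section. Thus five oscillators display every robust phenomenon of such three-dimensional maps. One example is an absorbing domain containing a saddle-focus with a transverse homoclinic orbit.

## 3. Reduction of the biharmonic system to a model

The model is
$$\dot x_l=f_l(x_l)+p_l\,(q\cdot y-\gamma\,p\cdot x),\qquad \dot y_k=\hat f_k(y_k)-q_k\,p\cdot x . \tag{6}$$
Here $x,y$ are vectors of total dimension $n$, the vectors $p,q$ are arbitrary, and $\gamma\ge0$. The smooth functions $f_l,\hat f_k$ are arbitrary and may depend affinely on $\mu$.

**Proposition 2.** *Every family (6) is realized.*

We use many heavy clusters, which form an almost regular ring, and $n$ light clusters, which we call probes. Small differences between the heavy weights create the functions $f_l,\hat f_k$. The response of the ring to the probes creates the coupling.

*Proof.* **Step 1. Watanabe–Strogatz variables.** Put $\cot\alpha=\varepsilon\sigma$ and $r=\varepsilon\sin\alpha$, and assume $\cos\beta>0$. After rescaling time,
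$$g=-\cos\theta+\varepsilon\bigl(-\sigma\sin\theta+\sin(2\theta+\beta)\bigr).$$
Write the cluster phases as $\theta_j=\mathcal M(\psi_j)$, where
$$e^{i\mathcal M(\psi)}=e^{i\Theta}\frac{e^{i\psi}-a}{1-\bar ae^{i\psi}},\qquad \mathcal M'(\psi)=\frac{1-|a|^2}{|1-\bar ae^{i\psi}|^2}.$$
Let $m_p=\sum w_je^{ip\psi_j}$, and impose $m_1=0$ and $\sum w_j\psi_j=\text{const}$. For small $a$ and the configurations used below, $(\psi,a)$ are coordinates for the phase differences [WS94].

Set $Z_p=e^{-ip\Theta}\sum w_je^{ip\theta_j}$ and $H=-\sum w_j\log\mathcal M'(\psi_j)$. Expanding in series gives
$$\begin{aligned}
Z_1&=-a+(1-|a|^2)\sum_{p\ge2}\bar a^{p-1}m_p,\\
Z_2&=a^2+(1-|a|^2)\sum_{p\ge2}\bigl(p-1-(p+1)|a|^2\bigr)\bar a^{p-2}m_p,\\
H&=-\log(1-|a|^2)-2\operatorname{Re}\sum_{p\ge2}\bar a^pm_p/p .
\end{aligned}\tag{7}$$

All clusters move in the common field $v(\theta)=\sum w_kg(\theta-\theta_k)$. Let $V=(v\circ\mathcal M)/\mathcal M'$ be its pullback. The first harmonic of $v$ generates Möbius maps, so it pulls back to a trigonometric polynomial of degree at most one. For the second harmonic we expand, with $z=e^{i\psi}$,
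$$\frac{e^{2i(\mathcal M-\Theta)}}{\mathcal M'}=\frac{(z-a)^3}{z(1-\bar az)(1-|a|^2)} .$$
It follows that, modulo trigonometric polynomials of degree at most one, $V$ equals $\varepsilon W$, where
$$W(\psi)=\operatorname{Im}\sum_{p\ge2}e^{i\beta}W_pe^{ip\psi},\qquad W_p=(1-|a|^2)^2\bar a^{p-2}\bar Z_2 .$$

Let $\Pi$ be the orthogonal projection onto these polynomials in $L^2(\sum w_j\delta_{\psi_j})$. The constraints on $\psi$ are preserved when $\partial_t\mathcal M=\mathcal M'\,\Pi V$. Hence
$$\begin{aligned}
\dot\psi_j&=\varepsilon(W-\Pi W)(\psi_j),\qquad \dot a=\tfrac i2(1-|a|^2)Z_1+O(\varepsilon),\\
\dot H&=\varepsilon\Bigl(\sigma|Z_1|^2-2\cos\beta\,|Z_2|^2+\sum w_jW'(\psi_j)\Bigr).
\end{aligned}\tag{8}$$
The equation for $a$ expresses that $a$ is the preimage of the centre of the disc. For the last equation, sum the identity
$$\frac d{dt}\log\mathcal M'(\psi_j)=v'(\theta_j)-\varepsilon(W-\Pi W)'(\psi_j)$$
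with weights $w_j$ and use $m_1=0$.

**Step 2. The ring and the probes.** Fix $M=2K+1\ge9$. For a small $\rho>0$ put
$$\epsilon_p=\rho^{2(M-p)-1},\qquad \eta=\epsilon_{K+1},\qquad\Lambda=\rho^{2M-5},\qquad\sigma=2\rho^2\cos\beta .$$
In Steps 2–4, constants in $O(\cdot)$ may depend on everything except $\rho$, $\varepsilon$ and the summation indices.

Start from $M$ clusters at the points $2\pi j/M$, with weights $1/M$. Vary the weights and the positions, keeping both sums fixed. For $1\le p<M$ we have, to first order,
$$\delta m_p=\widehat{\delta w}_p+ip\,\widehat{\delta\psi}_p,\qquad\overline{\delta m_{M-p}}=\widehat{\delta w}_p-i(M-p)\widehat{\delta\psi}_p, \tag{9}$$
where $\widehat{\delta w}_p=\sum e^{2\pi ipj/M}\delta w_j$ and $\widehat{\delta\psi}_p=M^{-1}\sum e^{2\pi ipj/M}\delta\psi_j$.

This linear map is invertible. By the inverse function theorem, any small values of $m_1,\dots,m_{M-1}$ can be prescribed. Given complex numbers $\nu_p^*$, choose the ring with
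$$m_p=0\quad(1\le p\le K),\qquad m_p=\epsilon_p\nu_p^*\quad(K<p<M).$$
It is $O(\rho)$-close to the regular ring.

Add $n$ probes with weights $\eta\hat w_l$, at distinct angles $\xi_l$ away from the vertices. Multiply the weights of the ring by $1-\eta\sum\hat w_l$. All weights are now fixed.

For the whole configuration write
$$m_p=\epsilon_p\nu_p\quad(2\le p<M),\qquad H=-\log(1-R^2),\qquad R=\rho(1+\rho\nu_0).$$
We use $\nu_0,\nu_2,\dots,\nu_K,\xi_1,\dots,\xi_n$, ranging over a bounded domain, as the slow coordinates. By (9), they determine the displacement of the ring, which is $O(\eta)$. Moreover,
$$\epsilon_p\nu_p=\bigl(m_p\text{ of the undisplaced ring}\bigr)+ip\,\widehat{\delta\psi}_p+\eta\sum\hat w_le^{ip\xi_l}+O(\rho\eta).$$
For $p=K$ the left side is $O(\rho^2\eta)$. This determines $\widehat{\delta\psi}_K$, and hence its conjugate $\widehat{\delta\psi}_{K+1}$. We obtain
$$\begin{gathered}
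\nu_{K+1}=\nu^*_{K+1}+\sum_l\hat w_lJ(\xi_l)+O(\rho),\qquad J(\xi)=e^{i(K+1)\xi}+\tfrac{K+1}Ke^{-iK\xi},\\
\nu_p=\nu_p^*+O(\rho)\qquad(K+1<p<M).
\end{gathered}\tag{10}$$

**Step 3. Averaging.** Put $\zeta_p=R^{p-2}m_p$. The chosen scales give
$$s:=\sum_{p\ge2}2^p|\zeta_p|=O(\rho^{M-2}).$$
Write $a=|a|e^{i\chi}$. By (7), $|a|/R=1+O(s)$. This ratio is an analytic function of $R$, the quantities $e^{-ip\chi}\zeta_p$, and their conjugates. At $\varepsilon=0$ the same is true of $-2\dot\chi=1+O(\rho^2)$. We take $-2\chi$ as the new time and average over $\chi$.

Formula (7) gives
$$e^{-i(p-2)\chi}\bar Z_2=e^{-ip\chi}\Bigl(|a|^2+\sum_{q\ge2}\bigl(q-1+O(qR^2)\bigr)(|a|/R)^{q-2}e^{iq\chi}\bar\zeta_q\Bigr).$$
Expand $W_p/(-2\dot\chi)$ in the $\zeta_q$ and $\bar\zeta_q$. The constant term has zero mean. Among the linear terms, only the one with $\bar\zeta_p$ has nonzero mean. So the average is
$$R^{p-2}\Bigl((p-1)\bar\zeta_p+O\bigl(2^p(R^2|\zeta_p|+s^2)\bigr)\Bigr).$$
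For $p<M$ we have $R^{p-2}\bar\zeta_p=\Lambda(\bar\nu_p+O(\rho))$. The terms with $p\ge M$ and all the $s^2$ terms together contribute $O(\rho^{2M-4})=O(\rho\Lambda)$. Thus the averaged $W$ equals $\Lambda(U+O(\rho))$, where
$$U(\psi)=\sum_{p=2}^{M-1}\bigl(U_pe^{ip\psi}+\text{c.c.}\bigr),\qquad U_p=\frac{p-1}{2i}e^{i\beta}\bar\nu_p .$$

Up to $O(\rho)$, weighted sums over the clusters are means over the regular ring. There $e^{iM\psi}=1$. Hence $\Pi U=U_{M-1}e^{-i\psi}+\text{c.c.}+O(\rho)$, and for $2\le p\le K$ the mean of $e^{ip\psi}(U-\Pi U)$ is $\bar U_p+U_{M-p}+O(\rho)$. Also, (7) and (8) give
$$\dot H=\varepsilon\bigl(2\cos\beta\,R^2(\rho^2-R^2)+O(s)\bigr).$$
In the slow time $t=-2\varepsilon\Lambda\chi$, the averaged system is therefore
$$\begin{aligned}
\rho^{2M-7}\nu_0'&=-2\cos\beta\;\nu_0+O(\rho),\\
\epsilon_p\nu_p'&=-\tfrac12p(p-1)e^{-i\beta}\nu_p+ipU_{M-p}+O(\rho),\qquad 2\le p\le K,\\
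\xi_l'&=U(\xi_l)-\bigl(U_{M-1}e^{-i\xi_l}+\text{c.c.}\bigr)+O(\rho).
\end{aligned}\tag{11}$$

All the estimates remain valid in a fixed complex neighbourhood of the domain of the slow coordinates, with conjugate variables treated as independent. By Cauchy's inequalities they hold with any fixed number of derivatives.

For fixed $\rho$, the usual averaging transformation turns (8) into the averaged system plus terms that are periodic in $t$ and tend to zero with $\varepsilon$, together with their derivatives in the slow coordinates. Choose $\varepsilon$ so small that these terms are absorbed in $O(\rho)$. A sufficiently small change of the weights is absorbed in the same way. In particular, for every large $N$ we may take the weights to be multiples of $1/N$.

**Step 4. The invariant manifold.** Let $\nu=(\nu_0,\nu_2,\dots,\nu_K)$. By (10), the first two lines of (11) have the form
$$E\nu'=-\Gamma(\nu-G(\xi))+O(\rho).$$
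Here $E$ is positive diagonal and $O(\rho)$, while $\Gamma$ is diagonal with $\operatorname{Re}\Gamma>0$. Both $\Gamma$ and $G$ are independent of $\rho$. For $\tilde\nu=\nu-G(\xi)$ we get $E\tilde\nu'=-\Gamma\tilde\nu+e(\tilde\nu,\xi,t)$ with $e=O(\rho)$.

The entries of $E$ have different orders, so we check that the standard construction is uniform in $\rho$. Cut off the system outside the domain. An invariant graph $\tilde\nu=\mathcal N(\xi,t)$ is a fixed point of the operator
$$\mathcal N(\xi_0,t_0)\mapsto\int_{-\infty}^{t_0}E^{-1}e^{-E^{-1}\Gamma(t_0-t)}\,e\bigl(\mathcal N(\xi(t),t),\xi(t),t\bigr)\,dt,$$
where $\xi(t)$ solves the last line of (11) on the graph, with $\xi(t_0)=\xi_0$.

The derivatives of $\xi(t)$ with respect to $\xi_0$, up to order $k+1$, grow at most like $e^{C(t_0-t)}$, with $C$ independent of $\rho$. For small $\rho$, the integral of the modulus of the $p$th entry of the kernel against this weight is at most $2/\operatorname{Re}\Gamma_{pp}$. Hence the operator preserves a $C^{k+1}$-ball of radius $O(\rho)$ and is a contraction in $C^0$.

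Its fixed point is $C^k$ in $\xi$, periodic in $t$, and continuous in the parameters. The deviation $\Delta$ from the graph satisfies $E\Delta'=-\Gamma\Delta+O(\rho)|\Delta|$, so it decays exponentially.

On the graph, $\bar U_p=-U_{M-p}+O(\rho)$ for $2\le p\le K$. The velocity of a probe at $\xi$ becomes
$$\sum_{p=K+1}^{M-1}U_p\bigl(e^{ip\xi}-e^{i(p-M)\xi}\bigr)+\text{c.c.}+O(\rho).$$
Fix reference angles $\xi_l^*$. By (10),
$$\xi_l'=2\sin\frac{M\xi_l}2\,\operatorname{Re}\Bigl[e^{i\beta+i\xi_l/2}\Bigl(Q(e^{i\xi_l})+K\sum_k\hat w_k\,\overline{J(\xi_k)-J(\xi_k^*)}\Bigr)\Bigr]+O(\rho). \tag{12}$$
Here $Q$ is a polynomial of degree less than $K$. Its coefficients are $(p-1)\bar\nu_p^*$, with the constant term shifted by $K\sum\hat w_k\overline{J(\xi_k^*)}$. Thus $Q$ can be any complex polynomial of degree less than $K$.

**Step 5. Choice of the weights.** We first realize the families
$$\dot z_l=f_l^0(z_l)+\mu f_l^1(z_l)-c_l\sum_kc_k\cos\Bigl(\beta_0+\frac{\xi_l^*-\xi_k^*}2\Bigr)z_k. \tag{13}$$
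Here $f_l^0,f_l^1$ are polynomials of degree at most $m$, with $m\ge1$. Also $c_l\ne0$, $\cos\beta_0>0$, and the $\xi_l^*$ are distinct irrational multiples of $\pi$.

Take $K\ge\max(4,n(m+1))$ and put
$$S_l=\sin\frac{M\xi_l^*}2,\qquad\hat w_l=\frac{c_l^2}{4K(K+1)S_l^2},\qquad\xi_l=\xi_l^*+\frac{\delta S_l}{c_l}z_l,\qquad\beta=\beta_0+\kappa\mu .$$
Since $J'(\xi)=-2(K+1)\sin(M\xi/2)e^{i\xi/2}$, the sum in (12) produces the linear coupling in (13), up to $O(\delta)+O(\kappa)$.

By Hermite interpolation, choose $Q$ so that at each $\xi_l^*$ the Taylor polynomial of degree $m$ of $2\sin(M\xi/2)e^{i\beta_0+i\xi/2}Q(e^{i\xi})$ equals
$$\frac{\delta S_l}{c_l}\bigl(f_l^0(z_l)-if_l^1(z_l)/\kappa\bigr).$$
For fixed $\kappa$, the coefficients of $Q$ are $O(\delta^{1-m})$. So the Taylor remainder contributes $O(\delta)$ to $z_l'$. The main part contributes $f_l^0\cos\kappa\mu+f_l^1\kappa^{-1}\sin\kappa\mu$, which tends to $f_l^0+\mu f_l^1$ as $\kappa\to0$.

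Choose $\kappa$, $\delta$, $\rho$ and $\varepsilon$ small, in this order, and then $N$ large. The weights do not depend on $\mu$. The return map to $\chi=0$ has the form (5) with $\tau=4\pi\varepsilon\Lambda$. Hence (13) is realized.

Finally, by the closure properties we may assume that the functions in (6) are polynomials, that $\gamma>0$, and that $p,q$ have nonzero entries. For the variables $x_l$ take $c_l=Lp_l$ and let $\xi_l^*\to0$. For the variables $y_k$ take $c_k=q_k/L$ and let $\xi_k^*\to\pi$. Set $\beta_0=-\pi/2+\gamma/L^2$. As $L\to\infty$, system (13) tends to (6). ∎

## 4. Dynamics of the model and proofs of the results

**Prescribing the spectrum.** Let $P$ be a real monic polynomial of degree $n\ge2$. Choose distinct real numbers $d_1>\dots>d_{n-1}$ that are not roots of $P$, with $d_1$ larger than all real roots. Then
$$\frac{P(s)}{\prod(s-d_l)}=s+d_0+\sum_l\frac{\varrho_l}{s-d_l},\qquad\varrho_l\neq0,\quad\varrho_1>0 .$$
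Thus $P$ is the characteristic polynomial of
$$\dot x_l=d_lx_l+\sqrt{|\varrho_l|}\,Y,\qquad\dot Y=-d_0Y-\sum_l\operatorname{sgn}(\varrho_l)\sqrt{|\varrho_l|}\,x_l. \tag{14}$$

The block formed by $Y$ and the variables with $\varrho_l<0$ is symmetric. Diagonalize it orthogonally and call the new variables $y_k$, so that $Y=q\cdot y$. Then (14) takes the form (6), with $\gamma=0$ and $p_l=\sqrt{\varrho_l}$.

By Proposition 2, system (14) with any term $\phi(x_1)$ added to its first equation is realized. This system has the form (1), with $b=e_1$ and $c=e_1^{\mathsf T}$. Every eigenvector of (14), right or left, has a nonzero $x_1$-component. So the triple is controllable and observable. For fixed $d_1,\dots,d_{n-1}$ it depends continuously on $P$.

*Proof of Theorem 1.* (a) Take $n=d+1$ and $P=\prod(s^2+\omega_j^2)$ with rationally independent frequencies. The triple is admissible. Perturb the frequencies to commensurate ones and apply Proposition 1.

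(b) Use (14) for $P_h(s)=h^nP(s/h)$, with $h>0$ small and fixed nonzero $d_1,\dots,d_{n-1}$, $d_1>0$. Write $c(s-A)^{-1}b=N_h(s)/P_h(s)$. Observability at $h=0$ gives $N_0(0)\ne0$. In controllable canonical coordinates the system is
$$P_h(d/dt)v=\phi\bigl(N_h(d/dt)v\bigr).$$
Take $\phi(x)=h^n(\Phi+\mu\Phi_1)(x/N_h(0))$ and use $ht$ as time. As $h\to0$ we obtain the required family.

(c) Consider the following case of (6), with $\gamma=(L+\lambda-\lambda_1)/2$, $2q^2=L(L+\lambda)-1$ and $L$ large:
$$\dot x_{1,2}=-\lambda_1x_{1,2}\pm x_{1,2}^2+qy-\gamma(x_1+x_2),\qquad\dot y=Ly-q(x_1+x_2).$$
In the variables
$$X=\sqrt{L/2}\,(x_1+x_2),\qquad Y=\sqrt{2L}\,qy-(L+\lambda)X,\qquad Z=L(x_1-x_2)$$
it becomes
$$\dot X=Y+\frac{XZ}L,\qquad\dot Y=X-\lambda Y-\Bigl(1+\frac\lambda L\Bigr)XZ,\qquad\dot Z=-\lambda_1Z+X^2+\frac{Z^2}{2L}.$$
Let $L\to\infty$. ∎

*Proof of the Corollary.* By (5), the iterate $T^{\lfloor1/\tau\rfloor}$ is as close as we wish to the time-one map of the realized field.

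(i) In Theorem 1(a), let $F$ be the product of a contraction of the line and $u$ planar diffeomorphisms with Plykin attractors [Ply74]. The realized flow has a hyperbolic attractor with $u$ unstable directions. Its trapping region and its expanding cone field persist for maps close to the time-one map.

(ii) The Shimizu–Morioka system has a pseudohyperbolic Lorenz attractor for an open set of parameters. This is a computer-assisted theorem of [CTZ18]. Maps close to its time-one map have a discrete Lorenz attractor containing the continuation of the saddle [TS08] (see also [CTZ18, §1.4]). The multipliers of this saddle remain real, since they are simple.

(iii) Shilnikov homoclinic orbits occur in every generic unfolding of the nilpotent singularity of codimension three in $\mathbb R^3$ ([IR05]; see also [BIR11, Theorem A]). One such unfolding is $\dddot v=\mu_1+\mu_2\dot v+\mu_3\ddot v+v^2$. Shifting $v$, and reversing $t$ or $v$ if necessary, we get an analytic equation $P(d/dt)v=\Phi(v)$ with the following properties. The origin has eigenvalues $-\lambda$ and $\varkappa\pm i\omega$, with $0<\varkappa<\lambda$ and $\omega\neq0$. There is a homoclinic solution with
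$$v(t)=Ce^{-\lambda t}\bigl(1+O(e^{-\lambda t})\bigr),\quad C>0,\qquad t\to+\infty .$$

Let $\Psi\not\equiv0$ be the bounded solution of the scalar adjoint variational equation. Then $\Psi=O(e^{\lambda t})$ as $t\to-\infty$, and
$$\Psi=C'e^{-\varkappa t}\bigl(\cos(\omega t+C'')+O(e^{-\lambda t})\bigr),\quad C'\ne0,\qquad t\to+\infty .$$
The perturbation $\mu\Phi_1(v)$ splits the loop with nonzero speed if the Melnikov integral $\int\Psi\,\Phi_1(v)\,dt$ is nonzero.

Suppose this integral vanishes for all smooth $\Phi_1$. Then it vanishes for all continuous $\Phi_1$, and so
$$I(s):=\int\Psi(t)\max(v(t),0)^s\,dt=0\qquad(\operatorname{Re}s>0).$$
Continue $I$ to $\operatorname{Re}s>-1$, splitting the integral into three parts.

- Near $t=-\infty$ the zeros of $v$ are simple and $\lambda>\varkappa$, so this part is holomorphic.
- A compact interval gives only real poles, because $v$ is analytic.
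- The part near $t=+\infty$ has poles at $s=-(\varkappa\pm i\omega)/\lambda$.

The non-real poles cannot cancel, which is a contradiction. So for some $\Phi_1$ the stable separatrix, followed backward, returns on opposite sides of the local unstable manifold for $\mu=\pm\mu_0$.

This property persists in the family (6) constructed in the proof of Theorem 1(b), for small $h$. Change its functions outside a large interval so that $xf_l(x)$ and $y\hat f_k(y)$ tend to $-\infty$ at infinity. Since the coupling is skew-symmetric, a large ball is then absorbing.

Now apply Proposition 2. The local invariant manifolds of the fixed point of $T_\mu$ are close to those of the equilibrium. Choose a point of the local stable manifold continuously in $\mu$. A suitable backward iterate of this point lies on opposite sides of the local unstable manifold for $\mu=\pm\mu_0$. For some intermediate $\mu$ it lies on that manifold, which gives a homoclinic orbit. ∎

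*Proof of Theorem 2.* Put $n=N-1$. A skew-symmetric $A$ with independent frequencies, a generic unit vector $b$ and $c=b^{\mathsf T}$ form an admissible triple, since all the residues are positive. Rotate coordinates so that $b=e_1$. Proposition 1 gives a system (1) with the desired return map.

Choose phases $\theta_j^*$ whose differences $\theta_j^*-\theta_k^*$, $j\ne k$, are distinct and nonzero modulo $2\pi$. Put $\theta_j-\theta_N=\theta_j^*-\theta_N^*+\delta x_j$. Let $g$ vanish near $0$ and near each $\theta_N^*-\theta_k^*$. For $j,k<N$, $j\ne k$, and bounded $s$, set
$$\begin{aligned}
g(\theta_j^*-\theta_k^*+\delta s)&=-N\delta A_{jk}s,\\
g(\theta_j^*-\theta_N^*+\delta s)&=N\delta\Bigl(s\sum_kA_{jk}+b_j\phi(s)\Bigr).
\end{aligned}$$
For small $\delta$ these intervals are disjoint, so $g$ extends to a smooth periodic function. On any prescribed bounded domain, (3) is then exactly (1). It remains to approximate $g$ in $C^{k+1}$ by a trigonometric polynomial. ∎

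## 5. Discussion

We have shown that the biharmonic coupling, with only three parameters, generates approximations to arbitrary return maps when the cluster sizes are allowed to vary. For large ensembles, Corollary (iii) proves the existence of a homoclinic structure of the kind observed in [GKS17], and (5) shows that the map is flow-like. Corollary (ii) gives an attractor, within a cluster subspace, based on a saddle with real multipliers.

We do not treat five biharmonically coupled oscillators, and we do not prove that the attracting set in (iii) is chain transitive. Nor do we claim stability against the splitting of clusters. That stability can be obtained by changing $g$ in an arbitrarily small neighbourhood of zero. Add to $g$ a narrow bump that vanishes at zero and has slope $-L$ there. The motion of the separated clusters is unchanged, while deviations inside the $j$th cluster obey $\dot\Delta=(v'(\theta_j)-Lw_j)\Delta$. For large $L$ all our attractors become attractors of the full system.

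Two questions remain. Can universality be achieved on attractors of the full system with exactly two harmonics? What is the least number of biharmonically coupled oscillators that has a discrete Lorenz attractor?
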